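\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ro}{\varrho}
\newcommand{\eu}{\mathbf e_1}
\newcommand{\ed}{\mathbf e_2}
\newcommand{\bu}{\mathbf b}
\newcommand{\zz}{\mathbf z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Crystallization of misfit dislocations]{Crystallization of misfit dislocations in epitaxially strained elastic films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-dimensional model of Fonseca, Fusco, Leoni and Morini, energy minimizing misfit dislocations are shown to form a single, exactly periodic row when the core radius is small and the surface tension is large. Their number obeys the Matthews--Blakeslee law, and their distance from the substrate is computed. The proof rests on a crystallization theorem for any number of edge dislocations in a clamped half-plane with Poisson ratio in $[0,1/3]$.
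\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A film grown on a substrate with a different lattice parameter stores elastic energy in proportion to its thickness. Beyond a critical thickness, part of this energy is released by misfit dislocations. The classical theory of Frank and van der Merwe \cite{FvdM,vdM} and of Matthews and Blakeslee \cite{MB} postulates that these dislocations are identical, aligned and equally spaced, and then optimizes their spacing. The basic question for a variational theory is whether this postulate follows from energy minimization.

The rigorous results fall into two groups. If the dislocations are constrained to lie on the interface, the problem is one-dimensional. In this case uniform distribution and periodicity were established by Fanzon, Ponsiglione and Scala \cite{FPS} and by De Luca, Ponsiglione and Spadaro \cite{DPS}; see also \cite{CoSa,DGoP}. If the dislocations are free to move in the plane, the minimal energy is known up to multiplicative constants, by the work of Abel, Ginster and Zwicknagl \cite{AGZ} and of Corica and Spadaro \cite{CoSp}. These bounds do not identify the minimizers. Nor is the constraint to a line harmless. A rigid substrate repels dislocations, and edge dislocations with a common horizontal Burgers vector tend to form \emph{vertical} walls (see \cite{MRS}).

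In this paper we prove exact periodicity with no constraint on the positions. To our knowledge this is the first such result for misfit dislocations in plane elasticity. We use the model of Fonseca, Fusco, Leoni and Morini \cite{FFLM}, which we now recall. One period of the film occupies
$$
\Om_h:=\{z=(x,y):\ 0\le x<\ell,\ 0<y<h(x)\},
$$
where the profile $h\ge0$ is $\ell$-periodic, lower semicontinuous and of finite pointwise variation on a period. All fields are $\ell$-periodic in $x$. A dislocation measure is the periodic extension $\sigma$ of a sum $\sum_i\bu_i\delta_{z_i}$ whose cores $B_{r_0}(z_i)$ are contained in the film. The centers need not be distinct. A strain field $H$ is admissible if
$$
\curl H=\sigma*\ro_{r_0},\qquad H\eu=e_0\eu\quad\text{on }\{y=0\}.
$$
Here $(\curl H)_l=\partial_xH_{l2}-\partial_yH_{l1}$, the constant $e_0>0$ is the mismatch, and $\ro_{r_0}=r_0^{-2}\ro(\cdot/r_0)$ for a fixed smooth radial probability density $\ro$ with compact support in the unit ball. The energy is
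$$
F(h,\sigma,H):=\int_{\Om_h}W(H_{sym})\,dz+\gamma\cH^1(\Gamma_h)+2\gamma\cH^1(\Sigma_h),\qquad W(E):=\mu|E|^2+\frac\lambda2(\operatorname{tr}E)^2,
$$
where $\Gamma_h$ is the graph of $h$, jumps included, and $\Sigma_h$ is the set of its vertical cuts.

Fix $b>0$. Two problems are shown in \cite{FFLM} to have solutions. In the first, $N$ dislocations with given Burgers vectors are present:
\begin{equation}\label{PN}
\min\{F(h,\sigma,H):\ |\Om_h|=d,\ \bu_1=\dots=\bu_N=b\eu\}.
\end{equation}
In the second, any number of dislocations, with distinct centers and any Burgers vectors $\bu_i=b(m_i,m_i')\in b\Z^2$, may be nucleated:
\begin{equation}\label{P}
\min\Big\{F(h,\sigma,H)+c_ob^2\sum_i(|m_i|+|m_i'|):\ |\Om_h|=d\Big\}.
\end{equation}
It is also proved there that, for $e_0$ and $\gamma$ large, dislocations do appear in \eqref{P} and touch the substrate in \eqref{PN}.

We assume throughout that
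\begin{equation}\label{lame}
\mu>0,\qquad 0\le\lambda\le2\mu,
\end{equation}
which means that the Poisson ratio lies in $[0,1/3]$. We set
$$
\bar h:=\frac d\ell,\qquad N_0:=\frac{e_0\ell}{b},\qquad K:=\frac{\mu(\lambda+\mu)}{\pi(\lambda+2\mu)},\qquad \kappa:=\frac{\lambda+3\mu}{\lambda+\mu}\in\Big[\frac53,3\Big].
$$
Thus $\bar h$ is the mean thickness, and $N_0$ dislocations relax the mismatch completely. For $g\ge0$ let $y_g$ be the unique minimum point on $(0,\infty)$ of
\begin{equation}\label{fg}
f_g(y):=(1+2g)y+\frac14\sum_{n=1}^\infty\frac1n\Big(\kappa+\frac{(1-2ny)^2}{\kappa}\Big)e^{-2ny}.
\end{equation}
Given an integer $1\le N\le N_0$, put $p:=\ell/N$ and $g:=N_0/N-1$. We call a configuration a \emph{periodic array of $N$ dislocations at height $\bar y$} if $h$ is $p$-periodic and, for some $x_0\in\R$,
$$
\sigma=b\eu\sum_{i\in\Z}\delta_{(x_0+ip,\bar y)} .
$$
In the next two statements $\lambda,\mu,e_0,b,\ell,\ro$ are fixed.

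\begin{theorem}\label{th:A}
Let $1\le N\le N_0$ and $\e>0$. There exist $C_0,\bar r>0$ with the following property. If $r_0<\bar r$ and
\begin{equation}\label{thick}
\Big(e_0-\Big(N-\frac12\Big)\frac b\ell\Big)\bar h\ge\frac{b}{8\pi}|\log r_0|+C_0,
\end{equation}
then for all sufficiently large $\gamma$ problem \eqref{PN} has exactly one minimizer, up to horizontal translations. It is a periodic array of $N$ dislocations, and its height and energy satisfy
\begin{gather}
\Big|\bar y-\frac{p}{2\pi}y_g\Big|<\e,\label{height}\\
\Big|F-\gamma\ell-2\pi Kd\Big(e_0-\frac bp\Big)^2-NKb^2\Big(\frac12\log\frac{p}{2\pi r_0}+c_\ro+f_g(y_g)\Big)\Big|<\e,\label{energy}
\end{gather}
where $c_\ro$ depends only on $\ro$.
\end{theorem}

So for small cores the dislocations do not sit at the bottom of the film, as they do in the regime of \cite[Theorem 1.3]{FFLM}, where $e_0$ is large and $r_0$ is fixed. For instance, if $\lambda=\mu$ and $g=0$ then $y_g\approx0.365$, and the row lies at about six percent of its spacing above the interface. This effect is known in materials science as the stand-off of misfit dislocations (see \cite{GRA}).

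In the nucleation problem the number and the Burgers vectors of the dislocations are unknown as well. We solve it for every thickness.

\begin{theorem}\label{th:B}
Assume $N_0\in\N$. There exists $\bar c$ such that for all $c_o\ge\bar c$ and $\e>0$ there is $\bar r>0$ with the following property. Let $r_0<\bar r$, let $d>0$, and let $\gamma$ be sufficiently large. Then every minimizer of \eqref{P} is either the flat film without dislocations (in which case we set $N=0$), or a periodic array of $N\le N_0$ dislocations satisfying \eqref{height} and \eqref{energy}. Moreover,
\begin{equation}\label{MB}
\Big|N-N_0\Big(1-\frac{h_c}{\bar h}\Big)^+\Big|\le\frac12+\e,\qquad\text{where }h_c:=\frac{b|\log r_0|}{8\pi e_0}.
\end{equation}
\end{theorem}

Formula \eqref{MB} is the Matthews--Blakeslee law for edge dislocations, with its exact constant and up to rounding to an integer.

Both theorems come from the following one, which contains no small or large parameter. Let $\cW$ be the renormalized energy of $N$ point dislocations in a clamped half-cylinder of circumference $2\pi N$, defined in \eqref{W} below.

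\begin{theorem}\label{th:C}
For every $N\in\N$, every $g\ge0$ and all distinct points $z_1,\dots,z_N$ of $(\R/2\pi N\Z)\times(0,\infty)$,
$$
\cW(z_1,\dots,z_N)\ge Nf_g(y_g).
$$
Equality holds if and only if the points are equally spaced on the line $\{y=y_g\}$. At these configurations the Hessian of $\cW$ is positive definite modulo horizontal translations.
\end{theorem}

The thresholds $C_0$, $\bar r$, $\bar c$ above depend on $\ell$, and the threshold for $\gamma$ depends also on $r_0$ and $d$. Only Theorem \ref{th:C} is uniform in the period. We do not know whether \eqref{lame} can be dropped.

Theorem \ref{th:C} is proved in Section \ref{sec:ren}. We borrow three one-dimensional tools: the linear programming bound of Cohn and Kumar \cite{CK}, the band-limited minorants of the logarithm (see \cite{CLV}), and the convexity argument for ordered particles (see, e.g., \cite{SS}). They do not apply directly, because the interaction between two dislocations at different heights is neither monotone nor convex in their horizontal distance. We bound this interaction from below by a logarithmic kernel in which each dislocation has a width depending on its height, after spreading the distant dislocations horizontally. The resulting Fourier bound is not sharp. What it loses is nonnegative, and we recover it exactly by convexity among the dislocations whose height is close to $y_g$. In Section \ref{sec:film} we return to positive core radius, finite thickness and a free profile, and prove Theorem \ref{th:A}. Section \ref{sec:nucl} contains the proof of Theorem \ref{th:B}.

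\section{The renormalized energy}\label{sec:ren}

\subsection{Setting of the problem}
We use the constants
$$
A:=\frac{\kappa+\kappa^{-1}}2,\quad B:=A+1,\quad G:=1+\frac A2+\frac1{2\kappa},\quad \theta:=\frac2{\kappa+1},\quad\om:=e^\theta,\quad\chi:=\frac AB .
$$
They satisfy
\begin{equation}\label{const}
\begin{gathered}
\tfrac12\le\theta\le\tfrac34,\qquad B\le\tfrac83,\qquad \chi=1-\theta+\tfrac12\theta^2\in\big[\tfrac{17}{32},\tfrac58\big],\\
B\theta=1+\kappa^{-1},\qquad B\theta^2=2\kappa^{-1},\qquad 2G=B(1+\theta).
\end{gathered}
\end{equation}
For $x\in\R$ let
$$
L_w(x):=-\frac12\log(x^2+w^2),\qquad P_w(x):=\frac{w}{\pi(x^2+w^2)},\qquad U_w(x):=L_w(x)-\frac{w^2}{x^2+w^2}.
$$
Then $\partial_wL_w=-\pi P_w$, $U_w=(1+w\partial_w)L_w$, and $L_w*P_t=L_{w+t}$ for $w\ge0$, $t>0$. For an even function $\varphi$ we write $\hat\varphi(\xi):=\frac1\pi\int_\R\varphi(x)\cos\xi x\,dx$. For $\xi>0$ we have $\hat L_w=e^{-\xi w}/\xi$ in the sense of distributions, and convolution with $P_t$ multiplies $\hat\varphi$ by $e^{-\xi t}$.

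Given two heights $y,y'>0$, we always write $a:=|y-y'|$ and $u:=y+y'$. The interaction of two dislocations in a clamped half-plane is given by the classical kernel
\begin{equation}\label{V}
V(\cdot\,;y,y'):=U_a+\big(A+\kappa^{-1}u\,\partial_u+2\kappa^{-1}yy'\,\partial_u^2\big)L_u ,
\end{equation}
whose derivation is recalled in Section \ref{sec:film}. Its transform is
\begin{equation}\label{Vhat}
\xi\hat V(\xi;y,y')=(1-\xi a)e^{-\xi a}+\tfrac12\big[\kappa+\kappa^{-1}(1-2\xi y)(1-2\xi y')\big]e^{-\xi u}.
\end{equation}
The corresponding kernel of period $2\pi N$ is
\begin{equation}\label{Vper}
V^\#(z,z'):=\frac2N\min\{y,y'\}+\frac1N\sum_{\xi\in N^{-1}\N}\hat V(\xi;y,y')\cos\xi(x-x'),
\end{equation}
where $\N=\{1,2,\dots\}$. Summing the series, with $L^\#_w:=-\frac12\log\big(2\cosh\frac wN-2\cos\frac{x-x'}N\big)$, gives
\begin{equation}\label{Vclosed}
V^\#(z,z')=(1+a\partial_a)L^\#_a+\big(A+\kappa^{-1}u\,\partial_u+2\kappa^{-1}yy'\,\partial_u^2\big)L^\#_u+\frac{Gu}N .
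\end{equation}
Hence $V^\#$ is smooth off the diagonal, and $V^\#(z,z')-U_a(x-x')$ is smooth near the diagonal. We denote the value of this difference at $z'=z$ by $V^\#_{reg}(z)$, and define
\begin{equation}\label{W}
\cW(z_1,\dots,z_N):=\frac12\sum_{i\ne j}V^\#(z_i,z_j)+\frac12\sum_iV^\#_{reg}(z_i)+2g\sum_iy_i .
\end{equation}
For the row $z_i=(2\pi i,y)$, the first term of \eqref{Vclosed} contributes nothing, because $\prod_{j=1}^{N-1}2\sin(\pi j/N)=N$. In the remaining terms only integer frequencies survive. Thus the energy of the row is $Nf_g(y)$.

\begin{lemma}\label{lm:yg}
The function $f_g$ has a unique minimum point $y_g$, and $\alpha_g:=\om y_g$ satisfies $\alpha_g^2\le\chi$.
\end{lemma}

\begin{proof}
The second derivative of $(\kappa+\kappa^{-1}(1-s)^2)e^{-s}$ is $(\kappa+\kappa^{-1}(s^2-6s+7))e^{-s}$, which is positive since $\kappa^2>2$. So $f_g$ is strictly convex, and it tends to $+\infty$ at $0$ and at $\infty$. In closed form,
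$$
f_g(y)=(G+2g)y-\frac A2\log(2\sinh y)+\frac1{4\kappa}\Big(\frac{y^2}{\sinh^2y}-2y\coth y\Big).
$$
We have $\coth y\le\frac1y+\frac y3$, $(y\coth y)'\le\frac{2y}3$ and $(y^2/\sinh^2y)'\ge-\frac{2y}3$. By \eqref{const},
$$
\frac2Bf_g'(\sqrt\chi\,e^{-\theta})\ge1+\theta-\sqrt\chi\,e^\theta-\frac13\sqrt\chi\,(1-\theta+2\theta^2)e^{-\theta}.
$$
Both $\chi$ and $1-\theta+2\theta^2$ are log-convex in $\theta\in[\frac12,\frac34]$, so the right-hand side is concave. It exceeds $0.03$ at both endpoints. Hence $y_g\le\sqrt\chi\,e^{-\theta}$.
\end{proof}

\subsection{A band-limited minorant}
Put $\Lambda_n:=(2\pi n)^2$, so that $\sum_n\Lambda_n^{-1}=1/24$. For $X,w>0$ set
\begin{gather*}
Q(X):=1+\sum_{n\ge1}\frac{2X}{\Lambda_n+X},\qquad m(w):=Q(w^2)-\sum_{n\ge1}\log\Big(1+\frac{w^2}{\Lambda_n}\Big),\qquad\beta(w):=\frac w{e^w-1}.
\end{gather*}
By the classical expansions of $\coth$ and $\sinh$,
$$
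Q(w^2)=\frac w2+\beta(w),\qquad m(w)=\log w+\beta(w)-\log(1-e^{-w})\ge\log w .
$$
The function $Q$ is concave with $Q(X)\le1+X/12$, and $\beta$ is convex and decreasing. Let
$$
S(x):=\frac{\sin^2(x/2)}{(x/2)^2}=\prod_{n\ge1}\Big(1-\frac{x^2}{\Lambda_n}\Big)^2,\qquad
M_w(x):=L_w(x)-S(x)\int_w^\infty\frac{t\,dt}{S(it)(x^2+t^2)} .
$$
Minorants of this kind are well known \cite{CLV}. We need the matrix positivity in (ii) below. Its proof uses tails of the sine product, an idea taken from \cite[Section 9]{CK}.

\begin{lemma}\label{lm:M}
\begin{itemize}
\item[(i)] $M_w\le L_w$, with equality on $2\pi\Z\setminus\{0\}$, and $M_w(0)=-m(w)$. As $\xi\to0^+$, $\hat M_w(\xi)=\xi^{-1}-2Q(w^2)+o(1)$.
\item[(ii)] For $\xi,X_1,\dots,X_N>0$, the matrix $\big(\hat M_{\sqrt{X_i+X_j}}(\xi)\big)_{i,j}$ is positive semidefinite. It vanishes if $\xi\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertions of (i) follow from $1/S(it)=t^2/(4\sinh^2(t/2))$. Since $\hat S(\xi)=2(1-\xi)^+$, we have $\int SP_t\,dx=2t^{-2}(t-1+e^{-t})$. Therefore
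$$
\frac1\pi\int_\R(L_w-M_w)\,dx=\int_w^\infty\frac{t-1+e^{-t}}{2\sinh^2(t/2)}\,dt=2\beta(w),
$$
which gives the expansion of $\hat M_w$.

For (ii), note that $-\partial_wM_w=wJ(\cdot\,;w^2)$, where
$$
J(x;X):=\frac{1-S(x)/S(i\sqrt X)}{x^2+X}.
$$
Hence $\hat M_w(\xi)=\frac12\int_0^\infty\hat J(\xi;w^2+s)\,ds$. Let $t_1\le t_2\le\dots$ list each $\Lambda_n$ twice. The products $\Pi_n:=\prod_{k>n}\frac{t_k-x^2}{t_k+X}$ satisfy $\Pi_0=S(x)/S(i\sqrt X)$ and $\Pi_n\to1$. Summing $\Pi_n-\Pi_{n-1}$ we find $J=\sum_{n\ge1}a_n(X)T_n(x)$, where
$$
a_n(X):=\frac1{t_n+X}\prod_{k>n}\frac{t_k}{t_k+X},\qquad T_n(x):=\prod_{k>n}\Big(1-\frac{x^2}{t_k}\Big).
$$
For $n\ge0$, the product $\prod_{k>n}(1-x^2/\Lambda_k)$ is a positive multiple of $\int_{-1/2}^{1/2}\cos^{2n}(\pi\xi)\cos\xi x\,d\xi$. Each $T_n$ is a product of two of these, so it is the characteristic function of a probability density supported in $[-1,1]$. For $s\ge0$ each matrix $(a_n(X_i+X_j+s))$ is positive semidefinite, being a limit of Schur products of Cauchy matrices.

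Thus, for real numbers $c_i$, the function $\sum_{i,j}c_ic_jJ(\cdot\,;X_i+X_j+s)$ is a combination of the $T_n$ with summable nonnegative coefficients. It is also integrable. So its transform is continuous, nonnegative, and zero for $\xi\ge1$. Integrating in $s$ proves (ii).
\end{proof}

We next compare $V$ with a single logarithm. Define
$$
R(x;y,y'):=V(x;y,y')+\frac B2\log\big(x^2+\om^2(y^2+y'^2)\big)
$$
and
$$
r(v):=\frac B2\Big[\log(1+\om^2v)-\chi\log(1+2v)-\theta^2\frac{v(3+2v)}{(1+2v)^2}\Big].
$$

\begin{lemma}\label{lm:R}
\begin{itemize}
\item[(i)] $R\ge0$. If $x^2\le8(y^2+y'^2)$ and $y^2+y'^2\le4yy'$, then $R\ge B/32$.
\item[(ii)] If $x^2\ge8(y^2+y'^2)$, then $R\ge r(2yy'/x^2)$, with equality when $y=y'$.
\item[(iii)] The function $vr'(v)$ is positive and increasing on $(0,\frac18]$. If $\om^2v\le0.032$, then $r'(v)\le0.41\,B\om^2/2$.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} Let $s:=(y^2+y'^2)/(x^2+y^2+y'^2)$ and $t:=2yy'/(x^2+y^2+y'^2)$, so that $0<t\le s\le1$. We may assume $t<1$, since otherwise $R=+\infty$. By \eqref{V} and \eqref{const},
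\begin{align*}
\frac2BR={}&\log(1+(\om^2-1)s)-2\theta s-(1-\chi)\log(1-t)-\chi\log(1+t)+\frac{\theta^2t}{1+t}\\
&+(1-s)\Big[(2\theta-\theta^2)\frac t{1-t}-\theta^2\frac{t(3+t)}{(1+t)^2}\Big].
\end{align*}
The derivative of the right-hand side with respect to $\theta$ is
$$
2(1-s)\frac{(\om^2-1)s}{1+(\om^2-1)s}+(1-\theta)\log\frac{1+t}{1-t}+\frac{2\theta t}{1+t}
+(1-s)\Big[\frac{2(1-\theta)t}{1-t}-\frac{2\theta t(3+t)}{(1+t)^2}\Big].
$$
Since $(\om^2-1)s\ge t$, this is at least $\frac t{1+t}[2+(1-s)(4-8\theta)]$, which is nonnegative for $\theta\le\frac34$. So it suffices to estimate $2R/B$ for $\theta=\frac12$.

In this case the square bracket in the formula for $R$ is nonnegative. The three terms depending only on $t$ vanish at $t=0$, and their sum has derivative $\frac{t(1+2t)}{2(1-t)(1+t)^2}\ge\frac t2$. Hence
$$
\frac2BR\ge\log(1+(e-1)s)-s+\frac{t^2}4\ge0 .
$$
Under the additional assumptions in (i) we have $s\ge\frac19$ and $t\ge\frac s2$. The function $\log(1+(e-1)s)-s+s^2/16$ is concave on $[0,1]$, exceeds $0.063$ at $s=\frac19$, and equals $\frac1{16}$ at $s=1$. This proves (i).

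\noindent{\bf Step 2.} Let $w:=(y^2+y'^2)/x^2$ and $v:=2yy'/x^2\le w$. Then
\begin{align*}
\frac2BR={}&\log(1+\om^2w)-(1-\chi)\Big[\log(1+w-v)+\frac{2(w-v)}{1+w-v}\Big]\\
&-\chi\log(1+w+v)-\theta^2\frac{w+v}{1+w+v}-\theta^2v\frac{1-w-v}{(1+w+v)^2},
\end{align*}
and $R=r(v)$ for $w=v$. For $v\le w\le\frac18$, the derivative with respect to $w$ is at least
$$
\frac{\om^2}{1+\om^2/8}-3(1-\chi)-\chi-\theta^2=\frac1{e^{-2\theta}+1/8}-(1+2\theta).
$$
This is positive, because $(1+2\theta)^{-1}-e^{-2\theta}$ is increasing on $[\frac12,\frac34]$ and $\frac12-\frac1e>\frac18$. This proves (ii).

\noindent{\bf Step 3.} For $v\le\frac18$ put $\zeta:=v/(1+2v)\le\frac1{10}$. Then
\begin{align*}
\frac2B(1+2v)^2(vr')'&=\frac{\om^2}{(1+(\om^2-2)\zeta)^2}-2\chi-\theta^2(3-28\zeta+48\zeta^2)\\
&\ge\om^2\big(1-2(\om^2-2)\zeta\big)-2\chi-\theta^2(3-23\zeta).
\end{align*}
The last expression is affine in $\zeta$. At $\zeta=0$ it is at least $4\theta-1-2\theta^2>0$. At $\zeta=\frac1{10}$ it is at least $2.25-1.25-0.4>0$, since $\frac52\le\om^2\le\frac92$. This proves the first part of (iii). Finally,
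$$
\frac2B(1+2v)r'(v)\le\om^2-(2-2\theta+4\theta^2)+14\theta^2v .
$$
The function $(2-2\theta+4\theta^2)e^{-2\theta}$ is decreasing and exceeds $0.613$ at $\theta=\frac34$. If $\om^2v\le0.032$, then $14\theta^2v\le14e^{-2}\om^2v\le0.023\,\om^2$. The second part follows.
\end{proof}

The gap $R$ is too large for dislocations far from the substrate, so we treat these differently. By \eqref{const},
\begin{equation}\label{split}
V=(U_a-U_u)+B\,L_0*\nu_y*\nu_{y'},\qquad \nu_y:=(1+\theta y\partial_y)P_y,
\end{equation}
and
$$
U_a-U_u=\int_a^uk_w\,dw\ge0,\qquad k_w(x):=\frac{w(3x^2+w^2)}{(x^2+w^2)^2}.
$$
Since $|w\partial_wP_w|\le P_w$, the function $\nu_y$ is a probability density. Let $Y:=3\kappa-1\ge4$. We call a height $y$ \emph{low} if $y\le Y$ and \emph{high} otherwise, and we set
$$
\begin{array}{llll}
\alpha(y):=\om y,&\quad l(y):=Gy,&\quad\tau_y:=\delta_0&\quad\text{if $y$ is low,}\\[2pt]
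\alpha(y):=1,&\quad l(y):=B/4,&\quad\tau_y:=(1+\theta y\partial_w)P_w\big|_{w=y-1/2}&\quad\text{if $y$ is high.}
\end{array}
$$
For high $y$ we have $\theta y\le y-\frac12$. So $\tau_y$ is again a probability density, and $\tau_y*P_{1/2}=\nu_y$. Writing $\alpha=\alpha(y)$ and $\alpha'=\alpha(y')$, we define
$$
M(\cdot\,;y,y'):=B\,\tau_y*\tau_{y'}*M_{\sqrt{\alpha^2+\alpha'^2}},\qquad D:=V-M .
$$

\begin{proposition}\label{pr:D}
We have $D\ge0$. If $y,y'$ are both low, then $D\ge R$, with equality for $x\in2\pi\Z\setminus\{0\}$. If they are both high, then $D\ge U_a-U_u$.
\end{proposition}

\begin{proof}
For two low heights this follows from Lemmas \ref{lm:M}(i) and \ref{lm:R}(i). For two high ones, use \eqref{split} together with $L_0*\nu_y*\nu_{y'}=\tau_y*\tau_{y'}*L_1$ and $L_1\ge L_{\sqrt2}$.

Let now $y$ be high and $y'$ low. It is enough to prove that
\begin{equation}\label{goal}
V\ge B\,\tau_y*L_{\sqrt{1+\om^2y'^2}} .
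\end{equation}
By concavity, $\log(1+(e^{2c}-1)s)\ge2cs$ for $0\le s\le1$. Taking $s=w^2/(x^2+w^2)$ and $c=\theta y'/w$, we obtain for $t\ge0$ and $w=t+y'$
\begin{equation}\label{elem}
L_t*\nu_{y'}=L_w-\frac{\theta y'w}{x^2+w^2}\ge L_{w\om^{y'/w}} .
\end{equation}

\noindent{\bf Case 1.} Assume $y'\le\frac12$, and take $t=\frac12$. Since $2y'/w\le1$,
$$
w^2\om^{2y'/w}\le w^2+2y'w(\om-1)=\om^2y'^2+2t^2+2ty'-\big(t-(\om-1)y'\big)^2\le\om^2y'^2+1 .
$$
As $V\ge B\tau_y*L_{1/2}*\nu_{y'}$, inequality \eqref{goal} follows from \eqref{elem}.

\noindent{\bf Case 2.} Assume $y'\ge\frac12$. By \eqref{elem} with $t=0$, it suffices to show that $V\ge B\tau_y*L_0*\nu_{y'}$. Since $L_0-L_{1/2}=\pi\int_0^{1/2}P_t\,dt$, this amounts to
\begin{equation}\label{goal2}
\int_a^uk_w\,dw\ge\pi B\int_{u-1/2}^u\big(1+\theta u\,\partial_w+\theta^2yy'\,\partial_w^2\big)P_w\,dw .
\end{equation}
Put $s:=x^2/(x^2+w^2)$ and $c:=\theta u/w\in[\frac12,1]$. The last integrand is $P_w$ times
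$$
1+c(2s-1)+2\theta^2yy'w^{-2}(1-s)(1-4s).
$$
This factor is convex in $s$. It is at most $1-c+c^2/2\le\frac58$ at $s=0$ and at most $2$ at $s=1$, so it is at most $\frac23(1+2s)$. Since $\pi(1+2s)P_w=k_w$ and $B\le\frac83$, the right-hand side of \eqref{goal2} is at most $\frac{16}9\int_{u-1/2}^uk_w\,dw$.

On the other hand, $k_w/w$ is decreasing in $w$ and $a\le u-1$. Hence
$$
\int_a^uk_w\,dw\ge\frac{u^2-a^2}{u^2-(u-\frac12)^2}\int_{u-1/2}^uk_w\,dw\ge\frac{4yy'}{y+y'}\int_{u-1/2}^uk_w\,dw .
$$
The last factor is at least $\frac{16}9$, because $y\ge4$ and $y'\ge\frac12$.
\end{proof}

For fixed heights $D$ is integrable in $x$, and it is $O(x^{-2})$ at infinity. As $\xi\to0^+$ we have $\hat V=B/\xi+4\min\{y,y'\}-2Gu+o(1)$. For high $y$, the multiplier of $\tau_y$ is $1-((1+\theta)y-\frac12)\xi+O(\xi^2)$. By Lemma \ref{lm:M}(i) it follows that, for all heights,
$$
\frac1{2\pi}\int_\R D(x;y,y')\,dx=2\min\{y,y'\}-l(y)-l(y')+BQ(\alpha^2+\alpha'^2).
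$$
Set $D_{reg}(y):=\lim_{x\to0}(D(x;y,y)+\log|x|)$ and $\alpha_i:=\alpha(y_i)$. Poisson summation, applied to $D$ in \eqref{Vper}, gives the identity
\begin{equation}\label{id}
\cW=\mathcal M+\mathcal D+\sum_i\Big(2gy_i+l(y_i)+\frac12D_{reg}(y_i)\Big)-\frac B{2N}\sum_{i,j}Q(\alpha_i^2+\alpha_j^2),
\end{equation}
where
\begin{align*}
\mathcal M&:=\frac1{2N}\sum_{\xi\in N^{-1}\N}\ \sum_{i,j}\hat M(\xi;y_i,y_j)\cos\xi(x_i-x_j),\\
\mathcal D&:=\frac12\sum_{i,j}\ \sum_{\substack{n\in\Z\\ n\ne0\text{ if }i=j}}D(x_i-x_j+2\pi Nn;y_i,y_j).
\end{align*}
By Lemma \ref{lm:M}(ii), $\mathcal M\ge0$, and $\mathcal M=0$ for every equally spaced row.

The kernel $Q(X+X')$ is a sum of constants and of kernels $-2\Lambda_n/(\Lambda_n+X+X')$. So its quadratic form is nonpositive on measures of total mass zero. Applying this to $\sum_i\delta_{\alpha_i^2}-N\delta_{\alpha_g^2}$, we deduce from \eqref{id} that
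\begin{equation}\label{LP}
\cW\ge\mathcal D+\sum_i\Phi(y_i),
\end{equation}
where
$$
\Phi(y):=2gy+l(y)+\frac12D_{reg}(y)-BQ(\alpha(y)^2+\alpha_g^2)+\frac B2Q(2\alpha_g^2).
$$

\subsection{The one-body energy}
Define
$$
I:=\Big[\frac35y_g,2y_g\Big],\qquad v_n:=\frac{y_g^2}{2\pi^2n^2},\qquad q_0:=\sum_{n\ge1}r(v_n),\qquad q:=2\sum_{n\ge1}v_nr'(v_n),
$$
and $\eta:=\alpha_g^2/\chi$. By Lemma \ref{lm:yg}, $\eta\le1$ and $\om^2v_n\le\chi/(2\pi^2)\le0.032$. Since $\sum_nv_n=y_g^2/12$ and $B\alpha_g^2=A\eta$, Lemma \ref{lm:R}(iii) gives
\begin{equation}\label{q}
0<q_0\le0.035\,\frac{A\eta}2,\qquad0<q\le0.07\,\frac{A\eta}2 .
\end{equation}

\begin{proposition}\label{pr:Phi}
We have
\begin{align}
\Phi(y)+q_0+q\log\frac y{y_g}&\ge f_g(y_g)+\frac A{12}\Big(\frac y{y_g}-1\Big)^2&&\text{if }y\in I,\label{in}\\
\Phi(y)-q&>f_g(y_g)&&\text{if }y\notin I.\label{out}
\end{align}
\end{proposition}

\begin{proof}
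For low $y$, \eqref{V} and Lemma \ref{lm:M}(i) give
\begin{equation}\label{Philow}
\Phi(y)=(G+2g)y-\frac A2\log2y-\frac1{4\kappa}+B\psi(\om y),
\end{equation}
where $\psi(\alpha):=\frac12m(\sqrt2\alpha)-Q(\alpha^2+\alpha_g^2)+\frac12Q(2\alpha_g^2)$.

\noindent{\bf Step 1.} (Semiconvexity) We claim that $\psi''\ge-\frac1{10}$. Differentiating the series for $m$ and $Q$, we get
$$
\psi''(\alpha)=\sum_{n\ge1}\frac2{\Lambda_n}\Big[\frac{1-12t+4t^2}{(1+2t)^3}-\frac{2(s-3t)}{(s+t)^3}\Big],\qquad t=\frac{\alpha^2}{\Lambda_n},\quad s=1+\frac{\alpha_g^2}{\Lambda_n}.
$$
It suffices to show that each bracket is at least $-\frac65$. The function $s\mapsto(s-3t)/(s+t)^3$ increases up to $s=5t$, where it equals $1/(108t^2)$, and then decreases.

If $t\ge\frac15$, the second fraction in the bracket is therefore less than $\frac35$. The first is greater than $-\frac35$, since
$$
1-12t+4t^2+\tfrac35(1+2t)^3\ge\tfrac15(8-42t+56t^2)>0 .
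$$
If $t\le\frac15$, we may replace $s$ by $1$. Adding $\frac65$ to the bracket and multiplying by $(1+t)^3(1+2t)^3$, we obtain $\frac15(1-21t+113t^2)$ plus higher powers of $t$ with positive coefficients. This is positive, and the claim follows.

\noindent{\bf Step 2.} (Heights with $\om y\le4$) These heights are low, and they include $I$. Apply \eqref{id} to the row at a height $y$ close to $y_g$. By Proposition \ref{pr:D} and Lemma \ref{lm:R}(ii), with $\alpha=\om y$,
$$
f_g(y)=\Phi(y)+\sum_{n\ge1}r\Big(\frac{y^2}{2\pi^2n^2}\Big)+B\Big[Q(\alpha^2+\alpha_g^2)-\frac12Q(2\alpha^2)-\frac12Q(2\alpha_g^2)\Big].
$$
The bracket and its derivative vanish at $y_g$. Hence $\Phi(y_g)+q_0=f_g(y_g)$ and $\Phi'(y_g)=-q/y_g$. With $\rho:=y/y_g$, \eqref{Philow} and Step 1 then give
\begin{equation}\label{taylor}
\Phi(y)+q_0-f_g(y_g)\ge-q(\rho-1)+\frac A2\Big[\rho-1-\log\rho-\frac\eta{10}(\rho-1)^2\Big].
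\end{equation}
For $\rho\le2$ we have $\rho-1-\log\rho\ge0.3(\rho-1)^2$. Since $0.93\cdot0.3-0.1>\frac16$, \eqref{in} follows from \eqref{q} and \eqref{taylor}.

By the same two inequalities, \eqref{out} holds as soon as
\begin{equation}\label{rho}
\rho-1-\log\rho-\eta\Big[\frac{(\rho-1)^2}{10}+0.07\rho+0.035\Big]>0 .
\end{equation}
For $\rho\le6$ we replace $\eta$ by $1$. The resulting function has the concave derivative $(\rho-1)(\frac1\rho-\frac15)-0.07$, which is negative on $(0,1)$ and positive at $2$. So on $(0,\frac35]\cup[2,6]$ its minimum is attained at $\frac35$, $2$ or $6$. Its values there exceed $0.01$, $0.03$ and $0.25$, respectively.

For $\rho\ge6$ the bracket in \eqref{rho} is at most $\rho^2/10$, and
$$
\frac{\eta\rho^2}{10}=\frac{\om^2y^2}{10\chi}<3.02<5-\log6\le\rho-1-\log\rho .
$$

\noindent{\bf Step 3.} (The remaining low heights) Let $\om y\ge4$. Then $y>\frac12\log2$. Evaluating $f_g$ at $\frac12\log2$ and using \eqref{q}, we get
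\begin{equation}\label{T}
\begin{aligned}
f_g(y_g)+q-2gy&\le\frac{1+A}2\log2+\frac{(\log2)^2-\log2}{2\kappa}+0.035A\\
&\le T:=0.347+0.191\kappa+\frac{0.085}\kappa .
\end{aligned}
\end{equation}
By the concavity of $Q$, the function $X\mapsto\frac12Q(2X)-Q(\alpha^2+X)$ is increasing on $[0,\alpha^2]$. Thus
\begin{equation}\label{Qc}
\frac12Q(2\alpha_g^2)-Q(\alpha^2+\alpha_g^2)\ge\frac12-Q(\alpha^2)\qquad\text{if }\alpha\ge\alpha_g .
\end{equation}
For $4/\om\le y\le Y$, we insert \eqref{Qc} and $m(w)\ge\log w$ in \eqref{Philow}:
$$
\Phi(y)-2gy\ge\frac12\log2y-\frac{e^\theta-1-\theta}{\theta^2}\,\frac y\kappa-B\beta(\om y)+\frac B2\Big(1+\theta-\frac{\log2}2\Big)-\frac1{4\kappa}.
$$
Here $(e^\theta-1-\theta)/\theta^2\le0.653$, and the last two terms add up to at least $0.826+0.163\kappa+0.413/\kappa$. As $\kappa\le3$, we obtain
$$
\Phi(y)-2gy-T\ge\frac12\log2y-\frac{0.653\,y}\kappa-\frac83\beta(\om y)+0.395+\frac{0.328}\kappa .
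$$
The right-hand side is concave in $y$, so we only need to check its sign at the endpoints. At $y=4/\om\in[1.88,2.43]$ it is at least $0.66-0.2+0.395-1.26/\kappa>0$. At $y=3\kappa-1$ we have $\om y\ge6.5$ and $\frac83\beta(6.5)<0.027$, so it is at least
$$
\frac12\log(6\kappa-2)+\frac{0.981}\kappa-1.591 .
$$
This is increasing for $\kappa\ge\frac53$ and exceeds $0.03$ at $\kappa=\frac53$. By \eqref{T}, \eqref{out} follows.

\noindent{\bf Step 4.} (High heights) Let $y>Y$. Proposition \ref{pr:D} gives $D_{reg}(y)\ge1+\log2y$. We use \eqref{Qc} with $\alpha=1$, together with $Q(1)\le\frac{13}{12}$, to find
$$
\Phi(y)-2gy-T\ge\frac12\big(1+\log(6\kappa-2)\big)-\frac B3-T .
$$
The right-hand side is concave in $\kappa$. It exceeds $0.11$ at $\kappa=\frac53$ and $0.04$ at $\kappa=3$. Again \eqref{T} gives \eqref{out}.
\end{proof}

\subsection{Dislocations form a row}
It remains to estimate $\mathcal D$ in \eqref{LP}.

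\begin{lemma}\label{lm:tangent}
For $y,y'\in I$, $x\ge0$ and $n\in\N$,
\begin{equation}\label{tangent}
R(x;y,y')\ge r(v_n)+v_nr'(v_n)\Big[\log\frac{yy'}{y_g^2}-2\Big(\frac x{2\pi n}-1\Big)\Big].
\end{equation}
The inequality is strict if $x^2\le8(y^2+y'^2)$. Otherwise the two sides differ by at least $2v_nr'(v_n)\big(\frac x{2\pi n}-1-\log\frac x{2\pi n}\big)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:R}(iii), the right-hand side of \eqref{tangent} is at most
$$
\frac B2\cdot0.41\cdot0.032\,(3+\log4)<\frac B{32}.
$$
The ratio of two numbers in $I$ is at most $\frac{10}3$, so $y^2+y'^2\le4yy'$. Hence Lemma \ref{lm:R}(i) settles the case $x^2\le8(y^2+y'^2)$.

In the other case $v:=2yy'/x^2\le\frac18$ and $R\ge r(v)$. By Lemma \ref{lm:R}(iii), $r$ is a convex function of $\log v$ on $(0,\frac18]$. Therefore
$$
r(v)\ge r(v_n)+v_nr'(v_n)\log\frac v{v_n}=r(v_n)+v_nr'(v_n)\Big[\log\frac{yy'}{y_g^2}-2\log\frac x{2\pi n}\Big].\qedhere
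$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $N'$ be the number of points with height in $I$. Label these points and their periodic copies by $i\in\Z$, so that $x_i\le x_{i+1}$ and $z_{i+N'}=z_i+2\pi N\eu$. Then $\sum_{i=1}^{N'}(x_{i+n}-x_i)=2\pi Nn$. By Proposition \ref{pr:D} we may discard from $\mathcal D$ all pairs containing another point, and replace $D$ by $R$ in the rest. Summing \eqref{tangent} gives
$$
\mathcal D\ge\sum_{n\ge1}\sum_{i=1}^{N'}R(x_{i+n}-x_i;y_i,y_{i+n})\ge\sum_{i=1}^{N'}\Big(q_0+q\log\frac{y_i}{y_g}\Big)-q(N-N').
$$
The resulting bound also holds if $N'=0$. With \eqref{LP} and Proposition \ref{pr:Phi}, it yields $\cW\ge Nf_g(y_g)$.

If equality holds, then $N'=N$ by \eqref{out}, and $y_i=y_g$ for all $i$ by \eqref{in}. Lemma \ref{lm:tangent} with $n=1$ then gives $x_{i+1}-x_i=2\pi$. Conversely, we have seen that this row has energy $Nf_g(y_g)$.

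Near this row, the remainders in \eqref{in} and in Lemma \ref{lm:tangent} give, for some $\delta>0$,
$$
\cW-Nf_g(y_g)\ge\delta\sum_{i=1}^N\big((y_i-y_g)^2+(x_{i+1}-x_i-2\pi)^2\big).
$$
This proves the statement on the Hessian.
\end{proof}

\section{Films with a prescribed number of dislocations}\label{sec:film}

Consider $n$ dislocations with Burgers vectors in $\{\pm b\eu,\pm b\ed\}$ and centers $\zz=(z_1,\dots,z_n)$. If $h$ is positive and Lipschitz, the admissible strains are the fields $Z+\nabla v$, where
$$
Z(x,y):=\Big(e_0\eu-\int_0^y(\sigma*\ro_{r_0})(x,t)\,dt\Big)\otimes\eu
$$
and $v$ is periodic and vanishes on $\{y=0\}$. We set
$$
E(h,\zz):=\min_v\int_{\Om_h}W((Z+\nabla v)_{sym})\,dz,\qquad E_0(\zz):=E(\bar h,\zz).
$$
This makes sense even if some cores are not contained in the film. We shall use that the minimum of $W(H_{sym})$ for given $H_{11}$ is $2\pi KH_{11}^2$.

\subsection{Flat films}
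In this subsection $c$ and $C$ denote positive constants depending only on $\lambda,\mu,e_0,b,\ell,\ro$. For $N$ dislocations, we remove the translation invariance by means of the affine space
$$
\cS:=\Big\{\zz:\ z_i=(ip+s_i,y_i),\ \sum_{i=1}^Ns_i=0\Big\}.
$$
The cyclic shift $\mathsf T:(s_i,y_i)_i\mapsto(s_{i+1},y_{i+1})_i$ is an isometry of $\cS$. It amounts to a relabeling and a translation by $-p\eu$. Its fixed points are the equally spaced horizontal rows.

\begin{proposition}\label{pr:flat}
Let $1\le N\le N_0$, $\e>0$ and $\bu_1=\dots=\bu_N=b\eu$. If $r_0$ and $1/\bar h$ are small enough, then $E_0$ has exactly one minimizer $\bar\zz$ in $\{r_0\le y_i\le\bar h-1\text{ for all }i\}$, up to relabelings and horizontal translations. It has the form $\bar z_i=(ip,\bar y)$ with $r_0<\bar y<\bar h-1$, and the Hessian of $E_0|_\cS$ at $\bar\zz$ is positive definite. Moreover \eqref{height} and \eqref{energy} hold, with $E_0(\bar\zz)$ in place of $F-\gamma\ell$.
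\end{proposition}

\begin{proof}
A dilation that keeps $b$ and $N_0$ fixed leaves the elastic energy unchanged, and it only replaces the distance $1$ from the top by another constant. We may therefore assume $p=2\pi$.

\noindent{\bf Step 1.} (Representation of the energy) Let $\eta:=\sum_i\ro_{r_0}(\cdot-z_i)$ on the cylinder. We claim that, if $r_0\le\frac12$ and $r_0\le y_i\le\bar h-1$, then
\begin{equation}\label{rep}
E_0(\zz)=2\pi Kd\Big(e_0-\frac bp\Big)^2+Kb^2\Big[\frac12\iint V^\#(z,z')\eta(z)\eta(z')\,dz\,dz'+2g\sum_iy_i\Big]-\mathcal R(\zz),
\end{equation}
where $\mathcal R$ and its first two derivatives are bounded by $C\exp(-c(\bar h-\max_iy_i))$.

The Fourier modes in $x$ decouple. The horizontal mean of $H_{11}$ at height $y$ is $e_0-\frac bp+\frac b\ell\int_{\{y'>y\}}\eta$, while the means of $H_{12}$ and $H_{22}$ are free. Since $e_0-b/p=gb/(2\pi)$, the zero mode contributes
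$$
2\pi Kd\Big(e_0-\frac bp\Big)^2+Kb^2\Big[2g\sum_iy_i+\frac1N\iint\min\{y,y'\}\,\eta(z)\eta(z')\,dz\,dz'\Big].
$$

For the other modes we first solve the problem in the half-cylinder, and call the solution $H^\infty$. Write its stress components $11$, $12$, $22$ as $\phi_{yy}$, $-\phi_{xy}$, $\phi_{xx}$. Mode by mode, the constraint on the curl and the condition $H^\infty\eu=0$ become
$$
\Delta^2\phi=-4\pi Kb\,\eta_y,\qquad \phi_{yy}-(2\theta-1)\phi_{xx}=\phi_{yyy}+(2\theta+1)\phi_{xxy}=0\quad\text{on }\{y=0\}.
$$
An integration by parts shows that the energy is $\frac b2\int\phi_y\eta$. For the source $\delta(y-y')e^{i\xi x}$ with $\xi>0$, put $s=\xi y$ and $t=\xi y'$. The decaying solution is
\begin{equation}\label{airy}
\phi=\frac{\pi Kb}{\xi^2}\Big[(s-t)e^{-|s-t|}+\Big(\frac{(1-2t)(1+2s)}{2\kappa}-\frac\kappa2\Big)e^{-s-t}\Big]e^{i\xi x},
\end{equation}
as one checks by substitution. By \eqref{Vhat}, $\phi_y=\pi Kb\,\hat V(\xi;y,y')e^{i\xi x}$. Summing over the modes produces the series in \eqref{Vper}.

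In the film, the nonzero modes of the minimizer are given by $H^\infty+\nabla v$, where $v$ solves the Lam\'e system, vanishes on $\{y=0\}$, and cancels the traction of $H^\infty$ on $\{y=\bar h\}$. The minimizer is orthogonal to $\nabla v$ in the energy product. So \eqref{rep} holds with
$$
\mathcal R=\int_{\{y>\bar h\}}W(H^\infty_{sym})\,dz+\int_{\Om_{\bar h}}W((\nabla v)_{sym})\,dz .
$$
The traction has mean zero. By the trace and Korn inequalities for periodic fields in $\{\bar h-1<y<\bar h\}$, the $L^2$ norm of $(\nabla v)_{sym}$ is at most $C$ times that of the traction. By \eqref{airy}, on $\{y\ge\bar h\}$ the field $H^\infty_{sym}$ and its first two derivatives in $\zz$ are bounded by $C\exp(-c(y-\max_iy_i))$. Since $v$ depends linearly on the traction, the claim follows.

\noindent{\bf Step 2.} (Compactness) Set $c_\ro:=\frac12\iint U_{|y-y'|}(x-x')\ro(z)\ro(z')\,dz\,dz'$, and define $\widetilde\cW$ by
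$$
E_0=2\pi Kd\Big(e_0-\frac bp\Big)^2+Kb^2\Big[\frac N2|\log r_0|+Nc_\ro+\widetilde\cW\Big].
$$
The terms $\frac N2|\log r_0|+Nc_\ro$ are exactly the interaction of each core with itself through $U$. By \eqref{rep}, as $r_0\to0$ and $\bar h\to\infty$, $\widetilde\cW\to\cW$ in $C^2_{loc}$ on the set of configurations of distinct points of the open half-cylinder.

Let $z^*$ be the reflection of $z'$ across $\{y=0\}$, and measure distances on the cylinder. By \eqref{Vper} and \eqref{Vclosed},
$$
V^\#(z,z')\ge\log^+\frac1{|z-z'|}+A\log^+\frac1{|z-z^*|}+\frac2N\min\{y,y'\}-C .
$$
For $|z-z'|\le1$ the same bound, without its first term, holds for $V^\#-U_a$. Therefore
$$
\widetilde\cW\ge\sum_{i<j}\log^+\frac1{|z_i-z_j|+2r_0}+\frac A2\sum_i\log^+\frac1{2y_i+2r_0}+\frac1N\sum_iy_i-C .
$$
So the minimizers of $\widetilde\cW$ remain in a compact set of configurations of distinct points. By Theorem \ref{th:C}, after relabeling and translating, they belong to $\cS$ and converge to $\zz^g:=((2\pi i,y_g))_i$. Also $\min\widetilde\cW\to Nf_g(y_g)$.

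\noindent{\bf Step 3.} (Exact periodicity) By Theorem \ref{th:C} and the $C^2$ convergence, there is a fixed ball of $\cS$ centered at $\zz^g$ on which $\widetilde\cW$ has positive definite Hessian, for small $r_0$ and $1/\bar h$. This ball contains only one minimizer. Both the ball and $\widetilde\cW$ are invariant under $\mathsf T$, so the minimizer is a fixed point of $\mathsf T$.
\end{proof}

The next lemma will exclude dislocations near the top of the film, as well as dislocations with the wrong Burgers vector. It uses the ball construction of Jerrard \cite{J} and Sandier \cite{S}; see \cite{AGZ,DGaP} for its earlier use with edge dislocations. Define
$$
\cE(k):=\frac{Kb^2}2\,k\,|\log r_0|+2\pi K\ell\,\bar h\Big(e_0-\frac{kb}\ell\Big)^2 .
$$

\begin{lemma}\label{lm:rough}
Let $r_0$ be small and $\bar h>0$.
\begin{itemize}
\item[(i)] Consider $n$ dislocations in the flat film, with Burgers vectors in $\{\pm b\eu,\pm b\ed\}$. Assume that $n\le N_0$ or that $N_0\in\N$. Then there is an integer $k\in[0,N_0]$ such that at least $k$ of them have Burgers vector $b\eu$ and height at most $\bar h-2$, and
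$$
E_0(\zz)\ge\cE(k)-C(n+1).
$$
\item[(ii)] If $k=0$, or if $1\le k\le N_0$ and $\bar h\ge2$, there is a configuration of $k$ dislocations with Burgers vector $b\eu$ and $E_0\le\cE(k)+C$.
\end{itemize}
\end{lemma}

\begin{proof}
For (ii), apply \eqref{rep} to a row at height $1$. Without dislocations, $E_0=\cE(0)$.

For (i), let $\mathcal Y$ be the set of $y\in(0,\bar h-1)$ such that $|y-y_i|>1$ for all $i$. Then $|\mathcal Y|\ge\bar h-1-2n$. For $y\in\mathcal Y$, the horizontal mean of $H_{11}$ is $e_0-bj(y)/\ell$, where
$$
j(y):=\frac1b\sum_{y_i<y}\bu_i\cdot\eu\in\Z .
$$
Let $k:=\min\{N_0,(\sup_{\mathcal Y}j)^+\}$, with $k=0$ if $\mathcal Y$ is empty. This is an integer, and at least $k$ dislocations are as required. On $\mathcal Y$ we have $|N_0-j|\ge N_0-k$. By Jensen's inequality, the energy in $\{y\in\mathcal Y\}$ is at least
$$
2\pi K\ell\,\bar h\,(e_0-kb/\ell)^2-C(n+1).
$$

It remains to find the logarithmic term outside this set when $k\ge1$. Let $R_0:=\min\{\frac12,\frac\ell4\}$. We may assume that $t_0:=\log(R_0/(nr_0))$ is positive, since otherwise $|\log r_0|\le Cn$. Choose $y_0\in\mathcal Y$ with $j(y_0)\ge k$. Extend $H$ by $e_0\eu\otimes\eu$ to $\{-1<y<0\}$. This creates no curl and adds energy at most $C$.

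Apply the ball construction to the cores below $y_0$. That is, all radii grow like $e^t$, and two balls that meet are replaced by a ball that contains them and whose radius is the sum of theirs. Up to time $t_0$ the total radius is at most $R_0$. Each ball contains a center, so the balls avoid $\{y\in\mathcal Y\}$ and the other cores. The merging times divide $[0,t_0]$ into at most $n$ intervals, and the annuli swept during these intervals are pairwise disjoint.

A curl-free field with circulation $\bu$ in an annulus of radii $\rho_1<\rho_2$ has energy at least
$$
\frac K2|\bu|^2\Big(\log\frac{\rho_2}{\rho_1}-\frac{\rho_2^2-\rho_1^2}{\rho_2^2+\rho_1^2}\Big).
$$
Indeed, this is the energy of the minimizer, which is Volterra's traction-free solution in a hollow cylinder (see \cite{N}). Our circulations lie in $b\Z^2$, so $|\bu|^2\ge b\,\bu\cdot\eu$. At each time their first components add up to at least $kb$. Thus a time interval of length $t$ contributes at least $\frac12Kb^2k(t-1)$. The total is at least $\frac12Kb^2k(t_0-n)\ge\frac12Kb^2k|\log r_0|-Cn$.
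\end{proof}

\subsection{The free profile}
In this subsection $r_0$, $d$ and the list of Burgers vectors are fixed, and constants may depend on them.

\begin{lemma}\label{lm:C2}
The function $E$ is of class $C^2$ in a neighborhood of any point $(\bar h,\zz)$ of $W^{1,\infty}(\R/\ell\Z)\times\R^{2n}$. In such a neighborhood,
\begin{equation}\label{D2}
|D^2E[(\varphi_1,\zeta_1),(\varphi_2,\zeta_2)]|\le C(\|\varphi_1\|_{H^1}+|\zeta_1|)(\|\varphi_2\|_{H^1}+|\zeta_2|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta_t$ be a one-dimensional mollifier at scale $t$. Extend a periodic function $\varphi$ to $\Om_{\bar h}$ by $\tilde\varphi(x,y):=(y/\bar h)(\varphi*\vartheta_{\bar h-y})(x)$. By Young's inequality, $\|\nabla\tilde\varphi(\cdot,y)\|_{L^3}\le C(\bar h-y)^{-1/6}\|\varphi\|_{H^1}$. Hence
$$
\|\tilde\varphi\|_{W^{1,\infty}}\le C\|\varphi\|_{W^{1,\infty}},\qquad\|\tilde\varphi\|_{W^{1,3}}\le C\|\varphi\|_{H^1}.
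$$
For $h=\bar h+\varphi$ with $\varphi$ small in $W^{1,\infty}$, the map $(x,y)\mapsto(x,y+\tilde\varphi)$ is bi-Lipschitz from $\Om_{\bar h}$ onto $\Om_h$. Changing variables, we get
$$
E(h,\zz)=\min_v\mathcal I(\varphi,\zz,v),\qquad \mathcal I=\int_{\Om_{\bar h}}\mathcal F(z,\zz,\tilde\varphi,\nabla\tilde\varphi,\nabla v)\,dz,
$$
where $\mathcal F$ is smooth and is a polynomial of degree two in $\nabla v$. By Korn's inequality, $\mathcal I_{vv}$ is uniformly coercive for small $\varphi$. The implicit function theorem shows that the minimizer $v\in H^1$, and hence $E$, depends smoothly on $(\varphi,\zz)$.

In the flat periodic strip, the Dirichlet and traction conditions are imposed on different components of a smooth boundary. So the Lam\'e system with data in divergence form in $L^6$ is uniquely solvable in $W^{1,6}$, by the $L^p$ theory of elliptic systems \cite{ADN}. This property is stable under small $L^\infty$ perturbations of the coefficients. Thus $\|\nabla v\|_{L^6}\le C$.

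Let $\partial_1,\partial_2$ denote derivatives in the two given directions, and let $w_j:=|\tilde\varphi_j|+|\nabla\tilde\varphi_j|+|\zeta_j|$. Then $\partial_1\partial_2E=\partial_1\partial_2\mathcal I-\mathcal I_{vv}^{-1}[\partial_1\mathcal I_v,\partial_2\mathcal I_v]$. Both terms are bounded by
$$
C\|w_1(1+|\nabla v|)\|_{L^2}\|w_2(1+|\nabla v|)\|_{L^2}\le C\|w_1\|_{L^3}\|w_2\|_{L^3},
$$
which gives \eqref{D2}.
\end{proof}

Apart from the existence of minimizers, the only result of \cite{FFLM} that we need is the interior ball condition \cite[Theorem 2.7 and Lemma 2.9]{FFLM}. Let $\gamma\ge1$, and let $h$ be the profile of a minimizer of $F$ with prescribed volume and Burgers vectors. Then every point of $\Gamma_h\cup\Sigma_h$ lies on the boundary of a ball of radius $\rho_0$ contained in the union of the film and the substrate. The radius $\rho_0>0$ depends only on $\lambda,\mu,e_0,r_0$.

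\begin{lemma}\label{lm:conv}
Let $\gamma_j\to\infty$, and let $(h_j,\zz^j)$ be corresponding minimizers with prescribed volume and Burgers vectors, such that $F\le\gamma_j\ell+C$. Then $h_j\to\bar h$ in $W^{1,\infty}$. Along a subsequence, $\zz^j$ converges to a configuration $\zz$ that is admissible for the flat film, and $E(h_j,\zz^j)\to E_0(\zz)$.
\end{lemma}

\begin{proof}
We have $\cH^1(\Gamma_h)+2\cH^1(\Sigma_h)\ge(\ell^2+(\operatorname{osc}h)^2)^{1/2}$. Hence $\delta_j:=\sup|h_j-\bar h|\to0$. The interior ball at $(x,h_j(x))$ lies below the height $\bar h+\delta_j$. So the contact point is at most $2\delta_j$ lower than the top of the ball, and the slope of the circle there is $O(\sqrt{\delta_j})$. Consequently, for large $j$ and $|x'-x|\le\rho_0/2$,
$$
h_j(x')\ge h_j(x)-C\sqrt{\delta_j}\,|x'-x|-C|x'-x|^2 .
$$
Exchanging $x$ and $x'$, we see that $h_j$ is Lipschitz with constant $C\sqrt{\delta_j}$. The rest follows from the continuity of $E$.
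\end{proof}

\begin{proposition}\label{pr:free}
In the situation of Proposition \ref{pr:flat}, assume that every minimizer of $E_0$ in the flat film satisfies $\max_iy_i\le\bar h-1$. Then, for large $\gamma$, the conclusions of Theorem \ref{th:A} hold. If instead $N=0$ and $d>0$ is arbitrary, then for large $\gamma$ the only minimizing profile is the flat one.
\end{proposition}

\begin{proof}
Let $\gamma_j\to\infty$ and let $(h_j,\zz^j)$ minimize \eqref{PN}. Comparison with $(\bar h,\bar\zz)$ shows that Lemma \ref{lm:conv} applies and that
$$
E(h_j,\zz^j)\le F-\gamma_j\ell\le E_0(\bar\zz).
$$
So every limit point of $\zz^j$ minimizes $E_0$. After relabeling and translating, $\zz^j\in\cS$, $(h_j,\zz^j)\to(\bar h,\bar\zz)$, and $F-\gamma_j\ell\to E_0(\bar\zz)$.

Consider the convex set
$$
\mathcal U:=\Big\{(h,\zz):\ \|h-\bar h\|_{W^{1,\infty}}<\delta,\ \int_0^\ell h\,dx=d,\ \zz\in\cS,\ |\zz-\bar\zz|<\delta\Big\}.
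$$
Fix $\delta$, independent of $\gamma$, so small that all elements of $\mathcal U$ are admissible and that $D^2_\zz E$ is uniformly positive definite along $\cS$ in $\mathcal U$. By \eqref{D2}, the second variation of $E+\gamma\int_0^\ell\sqrt{1+h'^2}\,dx$ on $\mathcal U$ in a direction $(\varphi,\zeta)$ is at least
$$
c|\zeta|^2-C|\zeta|\|\varphi\|_{H^1}-C\|\varphi\|_{H^1}^2+\frac\gamma3\|\varphi'\|_{L^2}^2 .
$$
Since $\varphi$ has mean zero, the energy is strictly convex on $\mathcal U$ for large $\gamma$.

By the first part of the proof, for large $\gamma$ every minimizer lies in $\mathcal U$ after relabeling and translating. Hence it is unique up to these operations. The map $(h,\zz)\mapsto(h(\cdot+p),\mathsf T\zz)$ preserves $\mathcal U$ and the energy, so it fixes the minimizer. This means that the minimizer is a periodic array. Estimates \eqref{height} and \eqref{energy} follow from Proposition \ref{pr:flat} and the convergences above.

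If $N=0$, the same argument shows that $h$ is invariant under all translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By \eqref{thick}, $\bar h\ge b|\log r_0|/(8\pi e_0)$. So Proposition \ref{pr:flat} applies if $\bar r$ is small. Let $\zz$ minimize $E_0$ in the flat film, and let $k\le N$ be given by Lemma \ref{lm:rough}(i). By part (ii) of that lemma, $\cE(k)\le\cE(N)+C$, where $C$ is independent of $r_0$ and $d$. If $k\le N-1$, then the convexity of $\cE$ and \eqref{thick} give
\begin{align*}
\cE(k)-\cE(N)&\ge\cE(N-1)-\cE(N)\\
&=4\pi Kb\Big[\Big(e_0-\Big(N-\frac12\Big)\frac b\ell\Big)\bar h-\frac b{8\pi}|\log r_0|\Big]\ge4\pi KbC_0 .
\end{align*}
This is impossible if $C_0$ is large. Hence $k=N$, all heights are at most $\bar h-2$, and Proposition \ref{pr:free} applies.
\end{proof}

\section{The nucleation problem}\label{sec:nucl}

A dislocation with Burgers vector $b(m,m')$ can be viewed as $|m|+|m'|$ superposed dislocations with Burgers vectors in $\{\pm b\eu,\pm b\ed\}$. Conversely, the measure generated by $n$ such dislocations has nucleation energy at most $c_ob^2n$. So \eqref{P} is equivalent to minimizing $F+c_ob^2n$ over all finite lists of them.

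\begin{proof}[Proof of Theorem \ref{th:B}]
\noindent{\bf Step 1.} (Burgers vectors) Consider a list minimizing $E_0+c_ob^2n$ in the flat film, and let $k\le n$ be given by Lemma \ref{lm:rough}(i). If $k\ge1$ then $\bar h\ge2$, so part (ii) of that lemma applies in all cases. It gives
$$
\cE(k)-C(n+1)+c_ob^2n\le\cE(k)+C+c_ob^2k .
$$
Hence $(c_ob^2-C)(n-k)\le C(N_0+2)$. Choose $\bar c$ with $\bar c\,b^2>C(N_0+3)$. Then $n=k=:N\le N_0$, all Burgers vectors equal $b\eu$, and all heights are at most $\bar h-2$.

If $N\ge1$, comparison with the film without dislocations gives $\cE(N)\le\cE(0)+C$. Therefore, for small $r_0$,
\begin{equation}\label{hlarge}
\bar h\ge c|\log r_0|,
\end{equation}
and Proposition \ref{pr:flat} applies. Every minimizer of $E_0$ with $N$ Burgers vectors $b\eu$ is again a minimizing list, so its heights are at most $\bar h-2$. Thus the hypothesis of Proposition \ref{pr:free} holds.

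\noindent{\bf Step 2.} (Number of dislocations) Set $k_*:=N_0(1-h_c/\bar h)$. Up to a term independent of $k$,
$$
\cE(k)=\frac{2\pi Kb^2\bar h}\ell(k-k_*)^2 .
$$
If $N>k_*^++\frac12$, then $N\ge1$ and we compare with $N-1$ dislocations. If $N<k_*^+-\frac12$, then $N+1\le N_0$ and $\bar h>h_c$, and we compare with $N+1$ dislocations. In both cases \eqref{hlarge} holds, and Lemma \ref{lm:rough} gives
$$
\bar h\,(2|N-k_*|-1)\le C(1+c_o).
$$
Since $|N-k_*^+|\le|N-k_*|$, this proves \eqref{MB} for small $r_0$.

\noindent{\bf Step 3.} (Conclusion) Fix $r_0$ and $d$. Let $\gamma_j\to\infty$, and take corresponding minimizers of \eqref{P}. Comparison with the flat film without dislocations shows that $F\le\gamma_j\ell+\cE(0)$ and that $n$ is bounded. Along a subsequence the list of Burgers vectors is therefore constant, and each configuration minimizes $F$ for this list.

By Lemma \ref{lm:conv} and comparison with flat competitors, a further subsequence converges to a list minimizing $E_0+c_ob^2n$. By Steps 1 and 2, the Burgers vectors are $N$ copies of $b\eu$, where $N$ satisfies \eqref{MB}. Hence the configurations in this subsequence solve \eqref{PN}. By Proposition \ref{pr:free}, they have the asserted form for large $j$. Since the sequence was arbitrary, the theorem follows.
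\end{proof}

\end{document}
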